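\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\hdist}{hdist}
\DeclareMathOperator{\Area}{Area}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}

\title[Relative Dehn functions]{A short proof of the quasi-isometry invariance of relative Dehn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes, Mart\'inez-Pedroza and S\'anchez Salda\~na proved that quasi-isometries of pairs preserve the relative Dehn function, after the collection of subgroups has been refined. We give a short proof from the definitions. It carries relators directly from one group to the other, and uses no fine graphs, disc diagrams or coarse isoperimetric functions.
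\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{pair} $(G,\calp)$ consists of a group $G$ with the word metric $d$ of a finite generating set, and a finite collection $\calp$ of subgroups. We write $G/\calp=\bigsqcup_{P\in\calp}G/P$ for the set of left cosets, $\calp_\infty$ for the collection of infinite members of $\calp$, and $\hdist$ for Hausdorff distance.

An $(L,C)$-quasi-isometry $q\colon G\to H$ is an \emph{$(L,C,M)$-quasi-isometry of pairs} $(G,\calp)\to(H,\calq)$ if every $A\in G/\calp$ has a \emph{partner}, meaning a coset $B\in H/\calq$ with $\hdist(q(A),B)<M$, and every $B\in H/\calq$ is a partner of some $A$.

Many properties of pairs are preserved by such maps; see \cite{Survey,AM,LS}. This note concerns Osin's relative Dehn function $\Delta_{G,\calp}$ \cite{Osin}, whose definition is recalled in Section~\ref{sec:graph}.

\begin{convention}
As in \cite{HMS}, we call $\Delta_{G,\calp}$ \emph{well-defined} if the pair has a finite relative presentation whose Dehn function is finite at every integer.
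\end{convention}

To form a \emph{refinement} $\calp^*$ of $\calp$, choose one subgroup from each conjugacy class that contains the commensurator $\Comm_G(P)$ of some $P\in\calp_\infty$.

\begin{thmx}[{\cite[Theorem A]{HMS}}]\label{thm:A}
Suppose that $q\colon(G,\calp)\to(H,\calq)$ is a quasi-isometry of pairs and that $\Delta_{H,\calq}$ is well-defined. Then, for every refinement $\calp^*$ of $\calp$, the function $\Delta_{G,\calp^*}$ is well-defined and $\Delta_{G,\calp^*}\asymp\Delta_{H,\calq}$.
\end{thmx}

Both collections may contain finite subgroups. The definition of refinement in \cite{HMS} does not exclude these, but the proof there discards them before refining. We have put this step into the definition because the statement is false without it; see Example~\ref{ex:finite}.

The only earlier proof we know is the original one. It characterises well-definedness by fineness and fillability of the coned-off Cayley graph, and proves invariance theorems for fineness and for almost malnormality \cite[Theorems B--E]{HMS}. It then compares the two Dehn functions through coarse isoperimetric functions, using \cite[Theorem 2.53]{Osin} and \cite[Proposition III.H.2.2]{BH}.

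Fineness ensures that \emph{all} circuits of a given length fall into finitely many orbits. The point of this note is that much less is needed. The classical proof that Dehn functions are quasi-isometry invariants \cite{Alonso} takes only two kinds of loops as relators: images of relators, and loops comparing an edge with its image after a round trip. In the coned-off Cayley graph these loops are short and also stay bounded in the word metric of $G$. Hence they fall into finitely many orbits whether or not the graph is fine, and the classical proof goes through.

Say that a quasi-isometry $q\colon G\to H$ \emph{matches $\calp$ with $\calq$} if there is a bijection $\dot q\colon G/\calp_\infty\to H/\calq_\infty$ with $\sup_A\hdist(q(A),\dot q(A))<\infty$.

\begin{thmx}\label{thm:B}
Suppose that a quasi-isometry $q\colon G\to H$ matches $\calp$ with $\calq$. If $(H,\calq)$ has a finite relative presentation, then so does $(G,\calp)$, and any finite relative presentations of the two pairs have equivalent Dehn functions. In particular, if $\Delta_{H,\calq}$ is well-defined, then so is $\Delta_{G,\calp}$.
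\end{thmx}

The refinement serves only to produce the bijection.

\begin{thmx}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:A}, the map $q$ matches $\calp^*$ with $\calq$.
\end{thmx}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:C}, we may apply Theorem~\ref{thm:B} to the pairs $(G,\calp^*)$ and $(H,\calq)$.
\end{proof}

Applied to the identity map, Theorem~\ref{thm:B} shows that $\Delta_{G,\calp}$ depends, up to equivalence, neither on the presentation nor on the finite members of $\calp$. So these facts \cite[Theorems 2.34 and 2.40]{Osin} need not be assumed either.

\subsection*{Earlier work}
No cited result is used in our proofs, but several ideas are borrowed. The scheme of Section~\ref{sec:transfer} is that of Alonso \cite{Alonso}. The closest relative argument is due to Li and S\'anchez Salda\~na \cite{LS}. They show that relative finite presentability passes to quasi-retracts of pairs, obtaining finitely many orbits by working with loops through at most one cone vertex; for Dehn functions they refer to \cite{HMS}. Proposition~\ref{prop:transfer} is a quantitative counterpart of their result, with no restriction on cone vertices.

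Lemma~\ref{lem:words} and the extension of maps to paths correspond to \cite[Proposition 4.9 and Lemma 5.9]{HMS}. Lemma~\ref{lem:apart} is a weak form of \cite[Proposition 2.36]{Osin}, and the weight in its proof stands in for Osin's estimate on isolated components \cite[Lemma 2.27]{Osin}. The remainder of Section~\ref{sec:refine} condenses arguments about commensurators from \cite[Sections 5 and 6]{HMS} and \cite[Section 3]{AM}.

\section{Relative Dehn functions and coned-off Cayley graphs}\label{sec:graph}

This section expresses area in terms of paths, and gives a test for a set of paths to lie in finitely many orbits. Fix a pair $(G,\calp)$ and a finite \emph{relative generating set} $S\subset G$. This means that the free product $F$ of the free group $F(S)$ and the members of $\calp$ maps onto $G$.

\begin{definition}[Relative Dehn function]
A word in the alphabet $S\sqcup S^{-1}\sqcup\bigsqcup_{P\in\calp}P$ is \emph{null} if it represents $1$ in $G$. Let $R$ be a finite set of null words. For a null word $w$, let $\Area_R(w)\in\mathbb N\cup\{\infty\}$ be the least number of conjugates of elements of $R^{\pm1}$ whose product equals $w$ in $F$. If every null word has finite area, then $\langle S,\calp\mid R\rangle$ is a \emph{finite relative presentation}. Its \emph{Dehn function}, also written $\Delta_{G,\calp}$, is
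\[
\Delta_R(n)=\sup\{\Area_R(w): w\text{ is null of length at most }n\}\in\mathbb N\cup\{\infty\}.
\]
We write $f\preceq g$ if $f(n)\le cg(cn)+cn$ for some integer $c\geq1$ and all $n$, and $f\asymp g$ if $f\preceq g\preceq f$.
\end{definition}

We allow the identity of each $P$ as a letter, which has no effect on $\Delta_R$.

\begin{definition}[Coned-off Cayley graph \cite{Farb}]
The graph $\hat\Gamma_G$ has vertex set $V_G=G\sqcup G/\calp$. For each $x\in G$ it has an edge from $x$ to $xs$ for every $s\in S$, and an edge from $x$ to the \emph{cone vertex} $xP$ for every $P\in\calp$. Loops and multiple edges are kept, and $G$ acts on the left.
\end{definition}

Note that every edge has its origin in $G$. A path $\gamma$ may cross edges in either direction, and $|\gamma|$ denotes its length. Two paths are \emph{homotopic} if they differ by insertions and deletions of backtracks $e^{\pm1}e^{\mp1}$.

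A path with both ends in $G$ \emph{spells} a word: read $s^{\pm1}$ along each $S$-edge, and read $p\in P$ along each passage $x\to xP\to xp$. Given a starting point in $G$, a word of length $n$ is spelled by exactly one path. This path has length between $n$ and $2n$, and it is closed exactly when the word is null. Since $F$ maps onto $G$, the graph is connected.

\begin{lemma}\label{lem:words}
Two paths which start at the same $x\in G$ and end in $G$ are homotopic if and only if their words are equal in $F$.
\end{lemma}

\begin{proof}
Deleting a backtrack along an $S$-edge cancels $s^{\pm1}s^{\mp1}$. Deleting $y\to yP\to y$ erases the letter $1\in P$. Deleting $yP\to y\to yP$ replaces two consecutive letters of $P$ by their product. These three moves are exactly the defining relations of $F$.
\end{proof}

An \emph{$R$-loop} is a path spelling a word of $R$. An \emph{$R$-lasso} is a path $\alpha\rho^{\pm1}\alpha^{-1}$, where $\rho$ is an $R$-loop. For a closed path $\gamma$ based in $G$, let $\Area_R(\gamma)$ be the area of its word. By Lemma~\ref{lem:words}, this is the least number of $R$-lassos whose product is homotopic to $\gamma$.

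\begin{definition}[Size]
View each vertex $v$ as a subset of $G$, either a point or a coset. For $x\in G$, let $d(x,v)$ be the distance from $x$ to this subset in the word metric. The \emph{size} $\|\gamma\|$ of a path starting at $x\in G$ is the least $D$ such that $|\gamma|\le D$ and $d(x,v)\le D$ for all vertices $v$ of $\gamma$.
\end{definition}

The triangle inequality gives $\|\alpha\beta\|\le\|\alpha\|+\|\beta\|$ when both $\alpha$ and $\beta$ start in $G$. By contrast, a path $x\to xP\to xp$ of length two can have large size.

\begin{lemma}\label{lem:size}
A set of paths starting in $G$ has bounded size if and only if it lies in finitely many $G$-orbits.
\end{lemma}

\begin{proof}
Size is constant on orbits. Conversely, balls in $G$ are finite and so are $S$ and $\calp$. Hence the vertices $v$ with $d(1,v)\le D$ span a finite subgraph, and only finitely many paths of size at most $D$ start at $1$.
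\end{proof}

Choose a path $[1,v]$ from $1$ to each vertex $v$, and put $[x,v]=x\cdot[1,x^{-1}v]$ for $x\in G$. The following sets lie in finitely many orbits, and so have bounded size:
\begin{itemize}
\item the edges;
\item the $R$-loops;
\item for each fixed $D$, the paths $[x,v]$ with $d(x,v)\le D$.
\end{itemize}

\section{Relators and quasi-isometries of pairs}\label{sec:transfer}

Here we prove Theorem~\ref{thm:B}. The main step is Proposition~\ref{prop:transfer}, which gives one inequality between Dehn functions.

\begin{definition}
A map $\varphi\colon V_G\to V_H$ is \emph{Lipschitz} if $\varphi(G)\subset H$ and, for some $K$,
\[
d(\varphi(x),\varphi(v))\le Kd(x,v)+K\qquad\text{for all }x\in G,\ v\in V_G.
\]
A map $\theta\colon V_G\to V_G$ is \emph{close to the identity} if, for some $K$, every vertex $v$ not fixed by $\theta$ satisfies $\theta(v)\in G$ and $d(\theta(v),v)\le K$.
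\end{definition}

Given finite relative generating sets of the two pairs, we extend a Lipschitz map to paths. For an edge $e$ from $x$ to $v$, put $\varphi(e^{\pm1})=[\varphi(x),\varphi(v)]^{\pm1}$, and then concatenate. This extension respects products, inverses and homotopy.

\begin{lemma}\label{lem:lipschitz}
A Lipschitz map $\varphi$ takes sets of paths of bounded size to sets of bounded size. Moreover, there is an integer $k\ge1$ with $|\varphi(\gamma)|\le k|\gamma|$ for all paths $\gamma$.
\end{lemma}

\begin{proof}
For edges $e$ from $x$ to $v$, the distances $d(x,v)$ are bounded, and hence so are the distances $d(\varphi(x),\varphi(v))$. Thus $\|\varphi(e)\|\le k$ for some $k$ and all $e$, which gives the bound on length. If $\gamma$ starts at $x_0\in G$ and $\|\gamma\|\le D$, then every edge crossed by $\gamma$ has its origin within $D$ of $x_0$. So every vertex of $\varphi(\gamma)$ is within $KD+K+k$ of $\varphi(x_0)$.
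\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\varphi\colon V_G\to V_H$ and $\psi\colon V_H\to V_G$ be Lipschitz maps such that $\psi\varphi$ is close to the identity. Suppose that $(H,\calq)$ has a finite relative presentation $\langle T,\calq\mid R'\rangle$. Then $(G,\calp)$ has a finite relative presentation, and $\Delta_R\preceq\Delta_{R'}$ for every such presentation $\langle S,\calp\mid R\rangle$.
\end{proposition}

\begin{proof}
Let $S$ be any finite relative generating set of $(G,\calp)$; one exists because $G$ is finitely generated. Form the two graphs using $S$ and $T$, extend $\varphi$ and $\psi$ to paths, and let $\theta=\psi\varphi$ be the composite of these extensions.

For each $v\in V_G$, define a path $\beta_v$ from $\theta(v)$ to $v$: it is constant if $\theta(v)=v$, and is $[\theta(v),v]$ otherwise. Paths of the second kind have bounded size. For an edge $e$ from $x$ to $v$, consider the closed path
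\[
\sigma_e=(\beta_x\,e)\,\bigl(\theta(e)\,\beta_v\bigr)^{-1}.
\]
The paths $\theta(e)$ have bounded size by Lemma~\ref{lem:lipschitz}. So do the paths $\beta_xe$ and $\theta(e)\beta_v$, since in each product the second factor is constant or starts in $G$. Both products start at $\theta(x)$, so the $\sigma_e$ have bounded size too. By Lemma~\ref{lem:lipschitz} again, the same holds for the images $\psi(\rho)$ of the $R'$-loops $\rho$. Translates of a path spell the same word, so by Lemma~\ref{lem:size} the words spelled by all the $\sigma_e$ and $\psi(\rho)$ form a \emph{finite} set $R_0$.

Let $\gamma=e_1\cdots e_m$ be a closed path based at $x\in G$, where $e_i$ is an edge or a reversed edge from $v_{i-1}$ to $v_i$. Its conjugate $\beta_x\gamma\beta_x^{-1}$ has the same area and is homotopic to
\[
\prod_{i=1}^m\beta_{v_{i-1}}\,e_i\,\beta_{v_i}^{-1}.
\]
Replacing the $i$th factor by $\theta(e_i)$ costs one $R_0$-lasso, a conjugate of $\sigma_e^{\pm1}$ where $e_i=e^{\pm1}$. After $m$ replacements we reach $\psi(\varphi(\gamma))$. Since $\psi$ takes $R'$-lassos to $R_0$-lassos,
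\begin{equation}\label{eq:area}
\Area_{R_0}(\gamma)\le|\gamma|+\Area_{R'}(\varphi(\gamma)).
\end{equation}
The right side is finite, so $\langle S,\calp\mid R_0\rangle$ is a finite relative presentation.

If $\langle S,\calp\mid R\rangle$ is any finite relative presentation, choose $c\ge1$ bounding the $R$-areas of the words in $R_0$. Then $\Area_R\le c\Area_{R_0}$. A null word of length at most $n$ is spelled by a closed path of length at most $2n$, so \eqref{eq:area} and Lemma~\ref{lem:lipschitz} give
\[
\Delta_R(n)\le c\,\Delta_{R'}(2kn)+2cn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $q$ be an $(L,C)$-quasi-isometry with quasi-inverse $r$. The sets $r(\dot q(A))$, $r(q(A))$ and $A$ are at uniformly bounded Hausdorff distance, so $r$ matches $\calq$ with $\calp$ by means of $\dot q^{-1}$.

Define $\varphi\colon V_G\to V_H$ as follows. If $v$ is an infinite coset, put $\varphi(v)=\dot q(v)$. If $v$ is a point or a finite coset, choose $a\in v$ and put $\varphi(v)=q(a)$. Finite cosets have bounded diameter, so there is $M$ with $\hdist(q(v),\varphi(v))\le M$ for all $v\in V_G$. Therefore
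\[
d(\varphi(x),\varphi(v))\le Ld(x,v)+C+M,
\]
and $\varphi$ is Lipschitz. Define a Lipschitz map $\psi$ in the same way from $r$ and $\dot q^{-1}$.

The composite $\psi\varphi$ fixes each infinite coset, and sends any other vertex $v$ to $rq(a)$ for some $a\in v$. It is thus close to the identity, and likewise so is $\varphi\psi$. Now apply Proposition~\ref{prop:transfer} in both directions.
\end{proof}

\section{Refinements and quasi-isometries of pairs}\label{sec:refine}

We turn to Theorem~\ref{thm:C}. For subsets of a group, write $X\sim Y$ if $\hdist(X,Y)<\infty$. The group acts on the equivalence classes by left translation, and $Xg\sim X$ for every element $g$. We first show that distinct infinite cosets of $\calq$ are inequivalent, and then deduce the same for $\calp^*$.

\begin{lemma}\label{lem:apart}
Suppose that $\Delta_{H,\calq}$ is well-defined. If $A,B\in H/\calq$ are distinct and $A\sim B$, then $A$ is finite.
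\end{lemma}

\begin{proof}
Take a finite relative presentation $\langle T,\calq\mid R\rangle$ with $\Delta_R$ finite. For $a\in A$, give the edge $e_a$ from $a$ to the cone vertex $A$ the weight $d(1,a)$. Give all other edges weight $0$. Let $\omega(\gamma)$ be the total weight of a path, with reversed edges counted negatively. Then $\omega$ is additive and invariant under homotopy.

Since $A\sim B$, some $D$ bounds the sizes of all the paths $[a,B]$ with $a\in A$ and of all $R$-loops. None of these paths starts or ends at the cone vertex $A$. Each passage $x\to A\to y$ in one of them contributes $d(1,x)-d(1,y)$, which has absolute value at most $d(x,y)\le2D$. So $|\omega|\le2D^2$ on these paths, and hence on $R$-lassos. It follows that $\omega(\gamma)\le2D^2\Area_R(\gamma)$ for every closed path $\gamma$ based in $H$.

Fix $a_0\in A$. For $a\in A$, the closed path $\gamma=e_a\,e_{a_0}^{-1}\,[a_0,B]\,[a,B]^{-1}$ has length at most $2D+2$, so
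\[
d(1,a)-d(1,a_0)-4D^2\le\omega(\gamma)\le2D^2\Delta_R(2D+2).
\]
Thus $A$ is bounded, and therefore finite.
\end{proof}

Recall that $g\in\Comm_G(P)$ means that $P\cap gPg^{-1}$ has finite index in both $P$ and $gPg^{-1}$. The following description is well known; compare \cite[Lemma 5.14]{HMS}.

\begin{lemma}\label{lem:comm}
The stabiliser of the class of a subgroup $P\le G$ is $\Comm_G(P)$.
\end{lemma}

\begin{proof}
Put $P'=gPg^{-1}$, so that $P'\sim gP$. If $g\in\Comm_G(P)$, then $P\sim P\cap P'\sim P'$. Conversely, if $P\sim P'$, then finitely many right cosets of $P'$ cover $P$. Each meets $P$ in at most one right coset of $P\cap P'$. So $P\cap P'$ has finite index in $P$, and by symmetry in $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $q$ be an $(L,C,M)$-quasi-isometry of pairs. A coset and any partner of it are both bounded or both unbounded, so $q$ is also a quasi-isometry of pairs $(G,\calp_\infty)\to(H,\calq_\infty)$.

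\smallskip
\noindent\textbf{Claim:} \emph{$\Comm_G(P)\sim P$ for every $P\in\calp_\infty$.}

Let $g\in\Comm_G(P)$. Then $gP\sim P$, so partners of $P$ and $gP$ are equivalent, and they coincide by Lemma~\ref{lem:apart}. Hence $d(q(g),q(P))\le2M$, which gives $d(g,P)\le L(2M+C)$. As $P\subset\Comm_G(P)$, the claim follows.

\smallskip
Every member of $\calp^*$ therefore satisfies a relation
\begin{equation}\label{eq:refine}
P^*=g\Comm_G(P)g^{-1}\sim gP\qquad\text{with }g\in G,\ P\in\calp_\infty,
\end{equation}
and every $P\in\calp_\infty$ occurs in such a relation. Finitely many of these relations account for all members of both collections. Their left translates show that each coset in $G/\calp^*$ is uniformly Hausdorff close to one in $G/\calp_\infty$, and conversely. So, after enlarging $M$, the map $q$ is a quasi-isometry of pairs $(G,\calp^*)\to(H,\calq_\infty)$.

\smallskip
\noindent\textbf{Claim:} \emph{Distinct cosets in $G/\calp^*$ are inequivalent.}

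By \eqref{eq:refine} and Lemma~\ref{lem:comm}, each member of $\calp^*$ is the stabiliser of its own class. Suppose that $gP_1\sim P_2$ with $P_1,P_2\in\calp^*$. Comparing stabilisers gives $gP_1g^{-1}=P_2$, so $P_1=P_2$ by the definition of a refinement. Then $g$ stabilises the class of $P_1$, so $g\in P_1$ and $gP_1=P_2$. This proves the claim.

\smallskip
Each $A\in G/\calp^*$ has exactly one partner $\dot q(A)\in H/\calq_\infty$, by Lemma~\ref{lem:apart}, and every coset in $H/\calq_\infty$ arises in this way. If $\dot q(A)=\dot q(A')$, then $q(A)\sim q(A')$, so $A\sim A'$ and $A=A'$. All members of $\calp^*$ are infinite, so $\dot q$ is the required bijection.
\end{proof}

\section{Non-examples}

Two examples account for the way in which Theorem~\ref{thm:A} is stated.

\begin{example}
One cannot replace $\calp^*$ by $\calp$. The identity is a quasi-isometry of pairs $(\mathbb Z,\{2\mathbb Z\})\to(\mathbb Z,\{\mathbb Z\})$. The second pair has a relative presentation with $S=R=\emptyset$, whose Dehn function is zero. The first has two infinite cosets at Hausdorff distance $1$, so its relative Dehn function is not well-defined by Lemma~\ref{lem:apart}.
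\end{example}

\begin{example}\label{ex:finite}
Commensurators of finite subgroups must be left out of $\calp^*$. Let $G=H=\mathbb Z^2$, let $q$ be the identity, and let $\calp=\calq$ consist of the trivial subgroup. Then $\Delta_{H,\calq}$ is the ordinary Dehn function of $\mathbb Z^2$, which is quadratic. However, $\Comm_G(\{1\})=G$ and $\Delta_{G,\{G\}}\asymp0$. The finite members of $\calp$ themselves may be added to $\calp^*$ without harm, by Theorem~\ref{thm:B}.
\end{example}

\end{document}
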